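\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ab}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\ICS}{\mathcal{IC}}
\newcommand{\DTS}{\mathcal{DT}}
\newcommand{\Kn}{\underline{\mathrm{K}}_0}
\newcommand{\xx}{\mathsf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
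\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\PGl}{PGL}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}

\title[Existence of Donaldson--Thomas functions]{A direct construction of Donaldson--Thomas functions for categories of homological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Davison and Meinhardt on categories of homological dimension one with potential asserts existence and uniqueness of Donaldson--Thomas functions in every $\lambda$-ring theory that receives naive motives. We show that the existence part is false as stated, already for the quiver with two loops. We then give a direct proof under an additional hypothesis, which holds for constructible functions, perverse sheaves and mixed Hodge modules, with any potential. The proof consists of one M\"obius inversion and one sum over connected graphs. Uniqueness and the description by intersection complexes are proved without additional hypotheses.
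\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the presence of strictly semistable objects, Donaldson--Thomas invariants are extracted from a generating series by taking a plethystic logarithm and dividing. The integrality problem asks whether this division can be carried out. For symmetric quivers it was solved by M.\ Kontsevich and Y.\ Soibelman \cite{KS} and, in a stronger form, by A.\ Efimov \cite{Efimov}.

S.\ Meinhardt and M.\ Reineke \cite{MeR} replaced the invariants by functions on the moduli space and identified their Hodge realization with the intersection complex. They reduce integrality to Efimov's theorem by passing to $\Ext$-quivers, link it to framed moduli spaces through the Hall algebra, and apply the decomposition theorem to a virtually small map. This was extended to categories of homological dimension one in \cite{Mei} and \cite{MoR2}. Stronger cohomological statements are now known, by means of cohomological Hall algebras and Hall induction on stacks \cite{DM2}, \cite{Hennecart}, \cite{BDIKP}. B.\ Davison and S.\ Meinhardt \cite{DM} treated potentials by transporting the results of \cite{Mei} along morphisms of $\lambda$-ring theories, so that the difficulty of their main theorem lies in \cite{Mei}. Our purpose is to replace this whole chain by a short argument.

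\medskip

We first recall the statement. Let $(\Ab,\omega)$ be a category with fiber functor over a field $\kk$, satisfying the assumptions (1)--(8) of \cite[Section 2]{DM}. Let $\Msp=\sqcup_\alpha\Msp_\alpha$ be its moduli space, decomposed by numerical classes, $\Msp^s$ the locus of simple objects, $(-,-)$ the symmetric Euler form, and $\Msp_{f,\alpha}\to\Msp_\alpha$ the framed moduli space for $f\in\NN^I$. Write $\Kn$ for the theory $\Kn(\Sch^{ft})$ of naive motives, and put $[n]=(\LL^n-1)/(\LL-1)$ for $n\in\ZZ$, so that $[n]=[\PP^{n-1}]$ for $n\ge0$. Let
\[ \phi:\Kn[\LL^{-1/2}]\longrightarrow R \]
be a morphism of $\lambda$-ring theories over $\Msp$, for instance a classical vanishing cycle of a potential. A \emph{Donaldson--Thomas function} for $\phi$ is an element $\DTS=(\DTS_d)_{d\in\NN^{\oplus I}}$ of $R(\id_\Msp)$ with $\DTS_0=0$ such that
\begin{equation}\label{defining}
\phi_{\id}\Big(\sum_\alpha\LL^{(\alpha,\alpha)/2}[\Msp_{f,\alpha}\to\Msp]\Big)=\Sym\Big(\sum_{d\ne0}\LL^{1/2}[fd]\,\DTS_d\Big)
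\end{equation}
for all $f\neq 0$. Theorem 1.1 of \cite{DM} says that such a function exists for every $\phi$, that it is the image of a class $\DTS(\Ab,mot)$ independent of $\phi$, and that $\DTS_d$ is unique up to elements annihilated by $[\gcd(d)]$. We do not prove existence in this generality, because it does not hold.

\begin{theorem}[Failure for naive motives]\label{thm_failure}
Let $\Ab$ be the category of representations of the two-loop quiver over $\CC$, and let $\phi$ be the identity of $\Kn[\LL^{-1/2}]$. Then equation \eqref{defining} has no solution for $f=1$.
\end{theorem}

The reason is that the fibers of $\Msp_{f,\alpha}$ over $\Msp^s_\alpha$ are Severi--Brauer varieties, whose classes need not be divisible by those of projective spaces. What fails is thus the existence statement that \cite{DM} quotes from \cite{Mei}. Meinhardt and Reineke already expected that naive motives would not suffice; see the introduction of \cite{MeR}.

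To repair the statement, we call a theory \emph{split} if twisted flag bundles have the same classes as trivial ones and its $\lambda$-ring is special. In positive characteristic we also ask that it ignore purely inseparable maps (Definition \ref{def_split}).

\begin{theorem}[Existence and uniqueness]\label{thm_main}
There is a class $\DTS^{mot}\in\Kn[\LL^{-1/2}](\Msp)$ such that the following holds for every $\phi$ as above.
\begin{enumerate}
\item[(i)] If $\phi$ factors through a split theory, by morphisms of $\lambda$-ring theories, then $\phi_{\id}(\DTS^{mot})$ is a Donaldson--Thomas function.
\item[(ii)] Without any further assumption, the component $\DTS_d$ of a Donaldson--Thomas function is unique up to an element annihilated by $[\PP^{\gcd(d)-1}]$. In particular it is unique after inverting all $[\PP^n]$.
\end{enumerate}
\end{theorem}

Constructible functions, perverse sheaves and mixed Hodge modules form split theories. Part (i) therefore applies to them, and to the vanishing cycles $\phi^{con}$, $\phi^{perv}$, $\phi^{mhm}$ of \cite{DM} for an arbitrary potential. The ring $R(\id_\Msp)$ is allowed to have torsion. We do not claim that splitness is the weakest possible hypothesis. The second theorem of \cite{DM} needs no correction, and we obtain it as well.

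\begin{theorem}[Geometric interpretation]\label{thm_IC}
Let $\kk=\CC$ and let $\oplus:\Msp\times\Msp\to\Msp$ be finite. Then the image of $\DTS^{mot}_d$ in $\Kn(\MHM)[\LL^{-1/2}]$ is the class of the normalized intersection complex of the closure of $\Msp^s_d$, and is zero if $\Msp^s_d=\emptyset$. Any morphism of $\lambda$-ring theories $\Kn(\MHM)[\LL^{-1/2}]\to R$ over $\Msp$ sends these classes to a Donaldson--Thomas function.
\end{theorem}

Here is the idea. M\"obius inversion over semisimple subobjects gives a recursion without denominators that determines the framed moduli spaces from the classes $x_\beta=[\Msp^s_\beta\to\Msp]$. If the $x_\beta$ are treated as variables, the recursion shows that \eqref{defining} is solved by the series $\Omega$ defined by
\begin{equation}\label{formula}
\Sym\Big(\frac{\Omega}{\LL^{-1/2}-\LL^{1/2}}\Big)=\sum_\alpha\LL^{(\alpha,\alpha)/2}\,\Sym\Big(\frac{\sum_\beta x_\beta}{1-\LL}\Big)_\alpha .
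\end{equation}
The logarithm of the right hand side is a sum over connected graphs, and one checks graph by graph that $\Omega$ has no poles at roots of unity. No stacks, Hall algebras, \'etale slices, $\Ext$-quivers or earlier integrality theorems enter. From \cite{DM} and \cite{Mei} we take only the definitions and the construction of the moduli spaces.

Several ingredients have predecessors. M\"obius inversion over subobjects was used by Reineke \cite[Lemma 3.4]{Reineke} to count stable quiver representations over finite fields. The resulting formula of Mozgovoy and Reineke \cite[Section 4]{MoR1} is the closest relative of our recursion, which is a framed, motivic and relative version of it. The absence of poles in \eqref{formula} is a form of the admissibility theorem \cite[Section 6.1]{KS}, so only its proof is offered as a simplification. That proof uses Mayer's classical cluster expansion. Graph expansions were applied to the poles of topological string amplitudes by Konishi \cite{Konishi}, and admissible series are studied near roots of unity in \cite{GSWZ}. Lemma \ref{lem_conf} is a relative form of the power structure of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}. Deducing Theorem \ref{thm_IC} from integrality by comparing weights is the strategy of \cite{MeR}. Their virtual smallness inequality comes here from a short dimension count, and the last step is the uniqueness argument familiar from Kazhdan--Lusztig bases.

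\medskip

Section \ref{sec_moduli} describes extensions of framed objects. Section \ref{sec_theories} introduces split theories. Theorems \ref{thm_main} and \ref{thm_IC} are proved in Section \ref{sec_DT}. The appendix contains the proof of Theorem \ref{thm_failure} and can be read independently.

\section{Moduli of framed objects}\label{sec_moduli}

We list the foundational facts that we need, and then classify the extensions of a framed object by semisimple objects. Throughout, $\KK$ is an algebraically closed extension of $\kk$, and a geometric point is a point over such a field.

\subsection{The setting}\label{sec_setting}

The category $\Ab_\KK$ is abelian of finite length, and $\omega$ is an exact faithful functor to $I$-graded vector spaces of finite total dimension. The \emph{class} of an object is the pair $\alpha=(\gamma,d)$ formed by its numerical class and its dimension vector. We write $f\alpha=fd=\sum_if_id_i$. The form $\dim\Hom-\dim\Ext^1$ is biadditive and symmetric on classes. The classes that occur form a monoid $\Pi$, with only finitely many elements for each $d$. The following facts are part of the construction of the moduli spaces in \cite[Section 2]{DM} and \cite[Section 3]{Mei}.

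\begin{enumerate}
\item[(M1)] Objects $E$ of class $\alpha$ with a graded basis of $\omega E$ form a smooth scheme $X_\alpha$ of dimension $\dim G_d-(\alpha,\alpha)$, where $G_d=\prod_i\Gl(d_i)$. Its quotient $\Msp_\alpha$ is quasiprojective, and the geometric points of $\Msp_\alpha$ are the semisimple objects. Direct sum makes $\Msp$ a commutative monoid. Over the open subscheme $\Msp^s_\alpha$ the quotient map is a principal $G_d/\mathbb{G}_m$-bundle, so $\Msp^s_\alpha$ is smooth of dimension $1-(\alpha,\alpha)$.

\item[(M2)] A \emph{framed object} is a pair $(E,h)$ with a graded linear map $h:\KK^f\to\omega E$. It is \emph{generated} if $h$ does not factor through $\omega E'$ for a proper subobject $E'$. Generated framed objects of class $\alpha$ with a basis form an open subset of a vector bundle on $X_\alpha$. This subset is a principal $G_d$-bundle over a smooth scheme $\Msp_{f,\alpha}$ of dimension $f\alpha-(\alpha,\alpha)$, and $\pi:\Msp_{f,\alpha}\to\Msp_\alpha$ is projective.

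\item[(M3)] The subobjects in a family of objects form a scheme of finite type over the base. Extensions $0\to N\to E'\to E\to0$ of objects with bases, together with a linear splitting of $\omega E'\to\omega E$, form a vector bundle on $X_\alpha\times X_\beta$. Its fiber $Z$ over $(E,N)$ lies in an exact sequence
\[ 0\to\Hom(E,N)\to\Hom(\omega E,\omega N)\xrightarrow{\ \partial\ }Z\to\Ext^1(E,N)\to0, \]
where $\partial$ describes the change of splitting.
\end{enumerate}

\subsection{Framed extensions}

Fix a generated framed object $(E,h)$ of class $\alpha$. For an object $N$, let $V(N)$ be the space of equivalence classes of extensions $0\to N\to E'\to E\to0$ together with a lift $h'$ of $h$. This is the group $\Ext^1\big((E,\KK,h),(N,0,0)\big)$ in the abelian category of triples $(E',W,h')$, where $W$ is a vector space and $h':W\otimes\KK^f\to\omega E'$. In particular $V$ is a $\KK$-linear functor.

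A \emph{twisted flag bundle} is a bundle associated with a principal $\PGl(n)$-bundle whose fiber is a variety of partial flags in $\kk^n$.

\begin{lemma}\label{lem_ext}
\begin{enumerate}
\item[(i)] If $S$ is simple of class $\beta$, then $\dim V(S)=f\beta-(\alpha,\beta)$. As $(E,h)$ and $S$ vary, the flags of a given type in $V(S)$ form a twisted flag bundle on $\Msp_{f,\alpha}\times\Msp^s_\beta$.
\item[(ii)] Consider generated framed objects $(E',h')$ with a semisimple subobject $N$ whose framed quotient is $(E,h)$. Their isomorphism classes correspond bijectively to families of subspaces $U_S\subset V(S)$, indexed by the simple objects and almost all zero. Here $U_S\cong\Hom(N,S)$, and the subobjects of $N$ correspond, reversing inclusions, to families of subspaces of the $U_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Once a linear splitting is chosen, a lift of $h$ is an element of $\Hom(\KK^f,\omega S)$. Hence, with a suitable sign for $\partial$, the space $V(S)$ is the cokernel of
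\[ \Hom(\omega E,\omega S)\longrightarrow Z\oplus\Hom(\KK^f,\omega S),\qquad u\longmapsto(\partial u,uh). \]
An element of the kernel is a morphism $E\to S$ killing $h$, and so it vanishes. The dimension formula now follows from (M3). It also follows that the spaces $V(S)$ form an equivariant vector bundle, which descends to $\Msp_{f,\alpha}\times X^s_\beta$. Scalar automorphisms of $S$ act on it by scalars. Its projectivization and its flag bundles therefore descend to $\Msp_{f,\alpha}\times\Msp^s_\beta$.

(ii) Write $N=\bigoplus_SS\otimes U_S^\vee$ with $U_S=\Hom(N,S)$. By linearity,
\[ V(N)=\bigoplus_S\Hom\big(U_S,V(S)\big),\qquad \xi\longmapsto(u\mapsto u_*\xi). \]
Let $(E',h')$ represent $\xi$. It fails to be generated if and only if some nonzero morphism from $E'$ to a simple object $S$ kills $h'$. Such a morphism is nonzero on $N$, because $(E,h)$ is generated. On the other hand, $u\in U_S$ extends to a morphism $E'\to S$ killing $h'$ if and only if $u_*\xi=0$. So $(E',h')$ is generated exactly when all the maps $U_S\to V(S)$ are injective. Dividing by $\Aut(N)=\prod_S\Gl(U_S)$ leaves the images of these maps. A subobject $N'\subset N$ corresponds to the subspaces $\Hom(N/N',S)\subset U_S$.
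\end{proof}

\section{Split $\lambda$-ring theories}\label{sec_theories}

This section makes the hypothesis of Theorem \ref{thm_main}(i) precise and computes the classes of configuration spaces.

\subsection{Definition and examples}

We use the terminology of \cite{DM}. A $\lambda$-ring has operations $\sigma^n$ such that $\sigma_t(a)=\sum_n\sigma^n(a)t^n=1+at+\cdots$ turns sums into products. It is \emph{special} if these operations also obey the usual universal identities for products and compositions. We always take $y=-\LL^{1/2}$ to be a line element, so that $\sigma^n(ya)=y^n\sigma^n(a)$.

A $\lambda$-ring $(\Sch_\kk,ft)$-theory $K$ assigns to each scheme $X$ with quasiprojective components a group $K(X)$, which is the product of the groups of the components. It has pull-backs, push-forwards along morphisms of finite type, exterior products, and operations $\sigma^n:K(X)\to K(\Sym^nX)$. The group $\Kn(X)$ is given, on each component, by schemes of finite type over $X$ modulo cut and paste. Push-forward along $\oplus$ makes $K(\Msp)=\prod_\alpha K(\Msp_\alpha)$ a graded $\lambda$-ring. The map $\Sym=\sum_n\sigma^n$ is a bijection from elements with constant term $0$ to elements with constant term $1$, as one sees by induction on the degree. We denote its inverse by $\Log$.

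All that we use about a morphism $\phi$ to a theory $R$ over $\Msp$ is that $\phi_{\id}$ is a homomorphism of $\lambda$-rings which is computed degree by degree.

\begin{definition}\label{def_split}
A \emph{split theory} is a $\lambda$-ring $(\Sch_\kk,ft)$-theory $K$ with a morphism $\Kn[\LL^{-1/2}]\to K$ of such theories, subject to the following conditions.
\begin{enumerate}
\item[(S1)] If $Y\to X$ is of finite type and bijective on geometric points, then $[Y\to X]=[X\to X]$ in $K(X)$.
\item[(S2)] If $Y\to X$ is a twisted flag bundle with fiber $\mathrm{Fl}$, then $[Y\to X]=[\mathrm{Fl}\times X\to X]$ in $K(X)$.
\item[(S3)] The $\lambda$-ring $K(\Msp)$ is special.
\end{enumerate}
\end{definition}

In characteristic zero (S1) is automatic. In general it implies that two constructible sets over $X$ have the same class if there is a bijection over $X$ between their geometric points whose graph is constructible.

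\begin{example}\label{ex_split}
Let $\kk=\CC$. The theory $\Kn(\MHM)[\LL^{-1/2}]$ is split. Indeed, its $\lambda$-operations come from Schur functors in $\QQ$-linear tensor categories and are compatible with symmetric powers of varieties \cite{MSS}. This gives the required morphism and (S3). For (S2), the rational cohomology of a flag variety is generated by the Chern classes of the bundles $\Hom(\CC^n,U)$ with $U$ tautological. These bundles are $\PGl(n)$-equivariant, so they exist on every twisted flag bundle $g:Y\to X$. By Leray--Hirsch, $g_!\QQ_Y\cong H^*(\mathrm{Fl})\otimes\QQ_X$. The same argument applies to $\Kn(\Perv)$, and hence to its quotient $\Con$.
\end{example}

\subsection{Configurations of simple objects}

Let $K$ be split. Let $T\to\Msp$ be a morphism from a quasiprojective scheme, put $Y=T\times\Msp^s$, and let $A=(A_m)_{m\ge0}$ be a sequence of $Y$-schemes of finite type with $A_0=Y$. A point of $\Conf(A)$ consists of a point $z\in T$, a finite set of distinct simple objects $S$, and for each of them a point of some $A_{m(S)}$ over $(z,S)$, with $m(S)\ge1$. This is an open subset of the union of the symmetric powers of $\sqcup_{m\ge1}A_m$ over $T$. It maps to $T\times\Msp$ by $(z,\bigoplus S^{\oplus m(S)})$, and then to $\Msp$ by direct sum. Let $x_\beta^{(k)}\in K(\Msp)$ be the class of the morphism $\Msp^s_\beta\to\Msp$, $S\mapsto S^{\oplus k}$, and put $x_\beta=x^{(1)}_\beta$.

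\begin{lemma}\label{lem_conf}
Suppose that there are $c_{\beta,k}\in\ZZ[\LL]$ such that, in $K(T\times\Msp^s_\beta)[[t]]$, the series $\sum_m[A_m]t^m$ is the pull-back of $\Sym(\sum_{k\ge1}c_{\beta,k}t^k)$ from a point. Then
\[ [\Conf(A)\to\Msp]=[T\to\Msp]\cdot\Sym\Big(\sum_{\beta,k}c_{\beta,k}\,x_\beta^{(k)}\Big)\quad\text{in }K(\Msp). \]
\end{lemma}

\begin{proof}
We use products and symmetric powers relative to $Y$ and to $T$. They arise from the absolute ones by restriction to diagonals and push-forward. So they are well defined on the image of $\Kn$ in $K$, and they commute with base change.

Multiply sequences by the rule $(AA')_m=\sqcup_{i+j=m}A_i\times_YA'_j$. For a $Y$-scheme $C$, let $\Sigma_k(C)$ be the sequence with $\Sym^n_YC$ in position $kn$ and the empty scheme elsewhere. Grouping points by the underlying simple object gives constructible bijections
\[ \Conf(AA')\simeq\Conf(A)\times_T\Conf(A'),\qquad\Conf(\Sigma_k(C))\simeq\sqcup_n\Sym_T^nC \]
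over $T\times\Msp$, where $C$ maps to $T\times\Msp$ through $\kappa_k(z,S)=(z,S^{\oplus k})$.

Define $C_k^+$ and $C_k^-$ inductively as the $k$-th terms of $A\prod_{i<k}\Sigma_i(C_i^-)$ and of $\prod_{i<k}\Sigma_i(C_i^+)$, respectively. Then
\[ A\prod_{k\ge1}\Sigma_k(C_k^-)\cong\prod_{k\ge1}\Sigma_k(C_k^+), \]
because both sides have $k$-th term $C_k^+\sqcup C_k^-$. Put $c_k=[C_k^+]-[C_k^-]\in K(Y)$. Taking classes gives $\sum_m[A_m]t^m=\Sym_Y(\sum_kc_kt^k)$. Since $\Sym_Y$ is injective, $c_k=c_{\beta,k}$ on $T\times\Msp^s_\beta$. Applying $\Conf$ instead gives
\[ [\Conf(A)]=\Sym_T\Big(\sum_k\kappa_{k!}c_k\Big)=[T\to T]\boxtimes\Sym\Big(\sum_{\beta,k}c_{\beta,k}\,x_\beta^{(k)}\Big) \]
in $K(T\times\Msp)$. Now push forward to $\Msp$.
\end{proof}

\section{Donaldson--Thomas functions}\label{sec_DT}

The first subsection contains the geometry of the proof and the second its algebra. The remaining two combine them.

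\subsection{A recursion for framed moduli spaces}

Fix $f\in\NN^I$ and a split theory $K$, and put $H_\alpha=[\Msp_{f,\alpha}\to\Msp]\in K(\Msp)$.

\begin{proposition}\label{prop_recursion}
In $K(\Msp)$ we have
\begin{equation}\label{recursion}
\sum_\alpha H_\alpha\,\Sym\Big(-\sum_\beta\big[f\beta-(\alpha,\beta)\big]\,x_\beta\Big)=1.
\end{equation}
\end{proposition}

\begin{proof}
We count chains of $j$ semisimple subobjects in two ways and put $j=-1$. Call a function of $j\in\ZZ$ with values in an abelian group \emph{polynomial} if it is a finite sum $\sum_r\binom jra_r$. For graded groups we ask this in each degree. Such a function is determined by its values for $j\ge0$. Polynomial functions are closed under products. They are also closed under the operations $\sigma^n$, since $\sigma_t(ma)=\sigma_t(a)^m$ for $m\in\ZZ$. Hence they are closed under $\Sym$ and $\Log$.

For $j\ge0$ let $W(j)\in K(\Msp)$ be the class of the constructible set of generated framed objects $(E',h')$ with a chain $0=N_0\subset N_1\subset\dots\subset N_j\subset\soc E'$.

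\emph{First count.} Let $W_r$ be the class of the set of generated $(E',h')$ with a strictly increasing chain of $r$ steps from $0$ to $\soc E'$. Choosing which of the $j+1$ inclusions are strict gives $W(j)=\sum_r\binom{j+1}rW_r$. So $W$ extends to a polynomial function. As only the zero object has zero socle, $W(-1)=W_0=1$.

\emph{Vector spaces.} Let $z_m(j)\in\ZZ[\LL]$ be the class of the variety of chains $0=U_0\subset\dots\subset U_j=\kk^m$. It is polynomial in $j$ for the same reason. The chains $0=U_0\subset\dots\subset U_j\subset\kk^n$, weighted by $t^{\dim U_j}$, have class
\[ P_{n,j}(t)=\sum_m\binom nm_{\!\LL}z_m(j)\,t^m=:\Sym\Big(\sum_{k\ge1}c_{n,k}(j)\,t^k\Big), \]
with polynomial functions $c_{n,k}:\ZZ\to\ZZ[\LL]$. From $P_{n,j}(1)=z_n(j+1)$ we get $P_{n,-1}(1)=0$ for all $n>0$. Together with $z_0=1$, these equations determine the elements $z_m(-1)$. By the $q$-binomial theorem they are solved by $(-1)^m\LL^{m(m-1)/2}$, and
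\begin{equation}\label{qbinomial}
P_{n,-1}(t)=\prod_{i=0}^{n-1}(1-\LL^it)=\Sym(-[n]t).
\end{equation}

\emph{Second count.} Sort the chains by the framed quotient $(E,h)$ of $(E',h')$ by $N_j$, which is a point of some $T=\Msp_{f,\alpha}$. By Lemma \ref{lem_ext}(ii), the remaining data amount to a chain of $j$ subspaces of $V(S)$ for each simple $S$. Almost all of these chains are zero, and the dimension of the largest subspace is the multiplicity of $S$ in $N_j$. We obtain a bijection with $\Conf(A)$, where $A_m$ parametrizes chains in $V(S)$ whose largest member has dimension $m$. Its graph is constructible by Chevalley's theorem. Indeed, once we choose bases of $\omega E$ and of the $\omega S$, and representatives of bases adapted to the chains, the extensions form an algebraic family by (M3).

By Lemma \ref{lem_ext}(i) and (S2) we have $\sum_m[A_m]t^m=P_{f\beta-(\alpha,\beta),\,j}(t)$ on $T\times\Msp^s_\beta$. So Lemma \ref{lem_conf} gives
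\[ W(j)=\sum_\alpha H_\alpha\,\Sym\Big(\sum_{\beta,k}c_{f\beta-(\alpha,\beta),\,k}(j)\,x^{(k)}_\beta\Big) \]
for $j\ge0$. Here we omit those $\alpha$ and $\beta$ for which $\Msp_{f,\alpha}$ or $\Msp^s_\beta$ is empty; they do not contribute to \eqref{recursion} either. Both sides are polynomial in $j$. Putting $j=-1$ and using \eqref{qbinomial} gives \eqref{recursion}.
\end{proof}

\subsection{The universal series}

Let $\Lambda=\prod_{\alpha\in\Pi}\Lambda_\alpha$ be the completed free special $\lambda$-ring over $\ZZ[y^{\pm1}]$ on generators $\xx_\beta$ of degree $\beta\in\Pi\setminus\{0\}$. We put $q=y^2$, so that $\LL^{1/2}$ and $\LL$ correspond to $-y$ and $q$. Concretely, $\Lambda$ is a completed tensor product of rings of symmetric functions \cite[Chapter I]{Macdonald}. The monomials of degree $\alpha$ in the $\sigma^n(\xx_\beta)$ form a finite basis of $\Lambda_\alpha$ over $\ZZ[y^{\pm1}]$.

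After extending scalars to $\QQ(y)$ in each degree, we may use the power sums $p_{k,\beta}=\psi^k(\xx_\beta)$ as generators. The Adams operations act by $\psi^r(p_{k,\beta})=p_{rk,\beta}$ and $\psi^r(y)=y^r$, and
\[ \Sym=\exp\circ\sum_{k\ge1}\frac{\psi^k}k,\qquad\Log=\sum_{r\ge1}\frac{\mu(r)}r\,\psi^r\circ\log, \]
where $\mu$ is the M\"obius function. As in \eqref{formula}, define
\[ G=\Sym\Big(\frac{\sum_\beta\xx_\beta}{1-q}\Big),\qquad B=\sum_\alpha(-y)^{(\alpha,\alpha)}G_\alpha,\qquad\Omega=\frac{1-q}{-y}\,\Log B. \]

\begin{proposition}\label{prop_integral}
The series $\Omega$ lies in $\Lambda$.
\end{proposition}

\begin{proof}
Expand all coefficients at $y=0$. Then $G$ and $B$ lie in the $\lambda$-ring $\prod_\alpha\Lambda_\alpha\otimes_{\ZZ[y^{\pm1}]}\ZZ((y))$, and hence so does $\Omega$. It therefore suffices to show that the coefficients of $\Omega$ lie in $\QQ[y^{\pm1}]$, and this can be checked in the basis of power sums.

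\emph{The expansion.} We have
\[ G=\sum_{n\ge0}\frac1{n!}\sum_{(k_1,\beta_1),\dots,(k_n,\beta_n)}\ \prod_{a=1}^n\frac{p_{k_a,\beta_a}}{k_a(1-q^{k_a})}. \]
For a given term, put $e_{ab}=k_ak_b(\beta_a,\beta_b)$ and $e=\sum_ae_{aa}$. Since the form is symmetric, passing from $G$ to $B$ multiplies this term by
\[ (-y)^e\prod_{a<b}\big(1+(q^{e_{ab}}-1)\big)=(-y)^e\sum_\Gamma\prod_{ab\in\Gamma}(q^{e_{ab}}-1). \]
Here $\Gamma$ runs over all simple graphs on $\{1,\dots,n\}$, and $ab$ over the edges of $\Gamma$. The weight of a graph is the product of the weights of its components. By the exponential formula \cite[Section 5.1]{Stanley}, $\log B$ is given by the same sum restricted to connected graphs with $n\ge1$.

Now apply $\sum_r\frac{\mu(r)}r\psi^r$ and rename $rk_a$ as $k_a$. This gives
\[ \Log B=\sum_{n\ge1}\frac1{n!}\sum_{(k_a,\beta_a)_a}\ \sum_{\Gamma\text{ connected}}w_\Gamma\prod_{a=1}^n\frac{p_{k_a,\beta_a}}{k_a}, \]
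where, with $g=\gcd(k_1,\dots,k_n)$,
\[ w_\Gamma=\frac1{\prod_a(1-q^{k_a})}\sum_{r\mid g}\mu(r)\,r^{n-1}(-y^r)^{e/r^2}\prod_{ab\in\Gamma}\big(q^{e_{ab}/r}-1\big). \]
We claim that every $(1-q)w_\Gamma$ is a Laurent polynomial. A nonzero pole $y=\eta$ of $w_\Gamma$ must be a root of unity. Let $m$ be the order of $\eta^2$. The factor $1-q^{k_a}$ has a simple zero at $\eta$ if $m\mid k_a$, and no zero otherwise. If $m\mid k_a$, then the factor of every edge at $a$ also vanishes at $\eta$, because $k_a$ divides $e_{ab}/r$.

\emph{Case 1: $m=1$.} A connected graph has at least $n-1$ edges. So $w_\Gamma$ has at most a simple pole, which is cancelled by $1-q$.

\emph{Case 2: $m\nmid g$.} Choose a spanning tree of $\Gamma$, rooted at a vertex $b$ with $m\nmid k_b$. Assign to each vertex $a$ with $m\mid k_a$ the first edge on its path to the root. These edges are distinct, and their zeros cancel all the zeros of the denominator.

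\emph{Case 3: $m>1$ and $m\mid g$.} All edge factors vanish, so there is no pole unless $\Gamma$ is a tree. For a tree the pole is at most simple. Since
\[ q^{e_{ab}/r}-1=\frac{2e_{ab}}{r\eta}\,(y-\eta)+O\big((y-\eta)^2\big), \]
the $n-1$ edges cancel the factor $r^{n-1}$ to leading order. Write $e=cg^2$ with $c\in\ZZ$. The residue is then a multiple of
\[ \sum_{r\mid g}\mu(r)(-\eta^r)^{c(g/r)^2}=\sum_{r\mid g}\mu(r)\,\varepsilon^{g/r},\qquad\varepsilon=(-\eta^g)^c\in\{\pm1\}. \]
For $\varepsilon=1$ this sum vanishes, because $g>1$. For $\varepsilon=-1$ it vanishes unless $g=2$. To see this, apply M\"obius inversion to $(-1)^s=\sum_{l\mid s}a_l$, where $a_1=-1$, $a_2=2$ and $a_l=0$ for $l>2$. Finally, $g=2$ forces $m=2$, so that $\eta^2=-1$ and $\varepsilon=1$. The residue therefore vanishes in every case.
\end{proof}

\begin{definition}
We let $\DTS^{mot}$ be the image of $\Omega$ under the graded ring homomorphism $\Lambda\to\Kn[\LL^{-1/2}](\Msp)$ given by $y\mapsto-\LL^{1/2}$ and $\sigma^n(\xx_\beta)\mapsto[\Sym^n\Msp^s_\beta\to\Msp]$.
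\end{definition}

\subsection{Existence and uniqueness}

For $f\in\NN^I$, let $\tau$ be the automorphism which multiplies degree $\alpha$ by $q^{f\alpha}$. It is an automorphism of each of our graded $\lambda$-rings, because $q$ is a line element.

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) Fix $f$. By Proposition \ref{prop_integral} we can define $\widetilde H_\alpha\in\Lambda_\alpha$ by
\begin{equation}\label{universal}
\sum_\alpha(-y)^{(\alpha,\alpha)}\widetilde H_\alpha=\Sym\Big(\sum_{\alpha\neq0}(-y)\,[f\alpha]\,\Omega_\alpha\Big).
\end{equation}
The right hand side equals $\Sym(\Log B-\tau\Log B)=B/\tau B$. Multiply by $\tau B$, take the component of degree $\nu$, and divide by $(-y)^{(\nu,\nu)}$. The result is
\[ \sum_{\alpha+\beta=\nu}\widetilde H_\alpha\,q^{f\beta-(\alpha,\beta)}G_\beta=G_\nu. \]
The exponent of $q$ is additive in $\beta$, so summing over $\nu$ gives
\[ \sum_\alpha\widetilde H_\alpha\,\Sym\Big(\sum_\beta\frac{q^{f\beta-(\alpha,\beta)}\,\xx_\beta}{1-q}\Big)=G. \]
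After division by $G$, this is the recursion \eqref{recursion} for the elements $\widetilde H_\alpha$ and $\xx_\beta$. It has no denominators, so it holds in $\Lambda$.

Let $K$ be a split theory through which $\phi$ factors. By (S3), the composite $\Lambda\to K(\Msp)$ is the homomorphism of $\lambda$-rings with $\xx_\beta\mapsto x_\beta$. The images of the $\widetilde H_\alpha$ thus satisfy \eqref{recursion}. The degree $\nu$ part of \eqref{recursion} expresses $H_\nu$ through the $H_\alpha$ of smaller dimension, so the solution is unique. By Proposition \ref{prop_recursion}, $\widetilde H_\alpha$ maps to $H_\alpha$. Hence the image of \eqref{universal} in $R(\id_\Msp)$ is equation \eqref{defining} for $\DTS=\phi_{\id}(\DTS^{mot})$. This element does not depend on $f$.

(ii) Since $\Sym$ is injective, the difference $\Delta$ of two solutions satisfies $[fd]\Delta_d=0$ for all $f\ne0$. In particular $[d_i]\Delta_d=0$ for all $i\in I$. By $[a+b]=[a]+\LL^a[b]$ and Euclid's algorithm, the $[d_i]$ generate the same ideal of $\ZZ[\LL]$ as $[\gcd(d)]$. So $[\gcd(d)]\Delta_d=0$. This part of the argument is essentially the one in \cite{DM}.
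\end{proof}

\begin{example}
For the two-loop quiver we have $(d,d)=-d^2$, $\Msp_1=\mathbb{A}^2$, $\Msp_2=\mathbb{A}^5$ and $[\Msp^s_2]=\LL^5-\LL^4$. After integration over $\Msp$, formula \eqref{formula} gives $\Omega_1=\LL$ and
\[ \frac{\LL^{1/2}\,\Omega_2}{1-\LL}=\frac{\LL^3-\LL^2}{1-\LL}+\frac{\LL^2-\LL^4}{(1-\LL)(1-\LL^2)}=\frac{\LL^3}{1-\LL}. \]
So $\Omega_2=\LL^{-5/2}[\mathbb{A}^5]$, in agreement with Theorem \ref{thm_IC}.
\end{example}

\subsection{Geometric interpretation}

Let $\kk=\CC$ and $K=\Kn(\MHM)[\LL^{-1/2}]$, and assume that $\oplus$ is finite. We use the following parts of Saito's theory \cite{Saito}. Pure modules are semisimple, and a pure module $N$ of weight $w$ satisfies $\DD N\cong N(w)$. Exterior products and finite direct images of pure modules are pure of the expected weight. Duality commutes with proper direct images. For any morphism $g:Y\to X$, the module $H^i(g_!\QQ_Y)$ has weights $\le i$.

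Grade each group $K(\Msp_\alpha)$ by the weight of simple modules, giving $y$ weight one. Since $\oplus$ is finite, weights add under products and are multiplied by $n$ under $\sigma^n$. Extend $\DD$ by $\DD y=y^{-1}$. Then $\DD$ acts in weight $w$ as multiplication by $q^{-w}$. It is therefore an automorphism of the $\lambda$-ring $K(\Msp)$, and it exchanges the weights $w$ and $-w$. We need two estimates.

\begin{enumerate}
\item[(W1)] If the image of $g:Y\to\Msp_\alpha$ has dimension $\le s$ and its fibers have dimension $\le l$, then $[Y\to\Msp_\alpha]$ has weights $\le s+2l$. Indeed, the ordinary cohomology sheaves of $g_!\QQ_Y$ vanish above degree $2l$ and have supports of dimension $\le s$. So the perverse cohomology $H^i(g_!\QQ_Y)$ vanishes for $i>s+2l$.

\item[(W2)] Let $s=1-(\alpha,\alpha)$, let $j:\Msp^s_\alpha\to\Msp_\alpha$ be the inclusion, and let $\ICS_\alpha=y^{-s}\cl(j_{!*}\QQ[s])$ be the class of the normalized intersection complex, which has weight zero. Then $\LL^{-s/2}x_\alpha-\ICS_\alpha$ has weights $\le-1$. Indeed, $H^i(j_!\QQ[s])$ vanishes for $i>0$ and has weights $\le s+i$. The weight $s$ quotient of $H^0(j_!\QQ[s])$ is semisimple and, by adjunction, has no summand supported on the boundary. So it equals $j_{!*}\QQ[s]$.
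\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_IC}]
Write $\DTS$ for the image of $\DTS^{mot}$ in $K(\Msp)$. Choose $f$ with all $f_i>0$ and put $F=\sum_\alpha\LL^{(\alpha,\alpha)/2}H_\alpha$. By Example \ref{ex_split} and Theorem \ref{thm_main}(i),
\[ (\Log F)_\alpha=\LL^{1/2}[f\alpha]\,\DTS_\alpha. \]

\emph{Duality.} The scheme $\Msp_{f,\alpha}$ is smooth of dimension $f\alpha-(\alpha,\alpha)$ and proper over $\Msp_\alpha$. Hence $\DD F=\tau^{-1}F$, and so $\DD\Log F=\tau^{-1}\Log F$. The factor $\LL^{1/2}[f\alpha]$ is also multiplied by $\LL^{-f\alpha}$ under $\DD$. It is not a zero divisor for $\alpha\ne0$, since its term of top weight is a unit. Therefore $\DD\,\DTS_\alpha=\DTS_\alpha$.

\emph{Weights.} Consider the points $S_1\oplus\dots\oplus S_n$ of $\Msp_\alpha$, with $S_a$ simple of a fixed class $\beta_a$. They form a constructible set of dimension at most $s=n-\sum_a(\beta_a,\beta_a)$. A generated framed object over such a point is built from zero by $n$ successive framed extensions by the $S_a$, in some order. By Lemma \ref{lem_ext}, each step is the choice of a line in some $V(S_a)$. So the fiber of $\pi$ has dimension at most
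\[ l=\sum_a\Big(f\beta_a-\sum_{b<a}(\beta_b,\beta_a)-1\Big), \]
a number which by symmetry does not depend on the order. We have $s+2l=2f\alpha-(\alpha,\alpha)-n$. By (W1), the objects of length $n$ contribute only weights $\le-n$ to
\[ \tau^{-1}F=\sum_\alpha\LL^{(\alpha,\alpha)/2-f\alpha}H_\alpha=:1+u. \]
Thus $u$ has weights $\le-1$. The element $v=\Log(1+u)$ satisfies $v=u-\sum_{n\ge2}\sigma^n(v)$. By induction on the degree, $v$ has weights $\le-1$, and so $v\equiv u$ modulo weights $\le-2$. By Lemma \ref{lem_ext} with $E=0$ and (S2), the objects of length one contribute $[f\alpha]x_\alpha$ to $H_\alpha$. We conclude that
\[ \LL^{1/2-f\alpha}[f\alpha]\Big(\DTS_\alpha-\LL^{((\alpha,\alpha)-1)/2}x_\alpha\Big) \]
has weights $\le-2$. The factor in front has top term $\LL^{-1/2}$, so the bracket has weights $\le-1$.

By (W2), the self-dual class $\DTS_\alpha-\ICS_\alpha$ has weights $\le-1$. Hence it is zero. This includes the case $\Msp^s_\alpha=\emptyset$, where $x_\alpha=\ICS_\alpha=0$. The last assertion of the theorem follows from Theorem \ref{thm_main}(i).
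\end{proof}

\appendix

\section{Proof of the failure for naive motives}

We first show that the class of a conic without rational points is not divisible by $[\PP^1]$. The invariant we use counts, modulo two, how often the motive of the conic splits off a given motive. It is built from the multiplicity of a correspondence, a standard tool in the study of quadrics \cite{EKM}. Classes of conics in the Grothendieck ring were studied by Koll\'ar \cite{Kollar}.

\begin{lemma}\label{lem_conic}
Let $k$ be a field of characteristic zero, and let $C$ be a smooth conic over $k$ all of whose closed points have even degree. Then $[C]$ is not divisible by $1+\LL$ in $\mathrm{K}_0(\Var_k)\otimes_{\ZZ[\LL]}\ZZ[\LL^{\pm1/2}]$.
\end{lemma}

\begin{proof}
We use Chow motives with integral coefficients, with the convention
\[ \Hom\big(M(X)(i),M(X')(j)\big)=\CH_{\dim X+i-j}(X\times X'). \]
For $c\in\End(M(C)(i))=\CH_1(C\times C)$, let $\mult(c)\in\ZZ$ be its degree over the first factor. For a motive $N$, let $\rho_i(N)$ be the rank over $\mathbb{F}_2$ of the pairing
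\[ \Hom(M(C)(i),N)/2\times\Hom(N,M(C)(i))/2\longrightarrow\mathbb{F}_2,\qquad(a,b)\longmapsto\mult(b\circ a), \]
and put $\rho(N)=\sum_i\rho_i(N)q^i$. Clearly $\rho(N\oplus N')=\rho(N)+\rho(N')$ and $\rho(N(1))=q\rho(N)$.

Let $N=M(X)$ with $X$ smooth and projective, and fix a point $P\in C(\bar k)$. The projection formula gives
\begin{equation}\label{pairing}
\mult(b\circ a)=\deg\big(a|_{P\times X}\cdot\pr_{X*}b\big).
\end{equation}
This is the intersection number on $X_{\bar k}$ of cycles of dimensions $i$ and $\dim X-i$. Cycles modulo numerical equivalence form a finitely generated group, so $\rho(M(X))$ is a polynomial in $\ZZ[q]$.

Let $\widetilde X$ be the blow-up of $X$ in a smooth center $Z$ of codimension $r$, with exceptional divisor $E$. By Manin's formulas \cite{Manin},
\[ M(\widetilde X)\cong M(X)\oplus\bigoplus_{i=1}^{r-1}M(Z)(i),\qquad M(E)\cong\bigoplus_{i=0}^{r-1}M(Z)(i). \]
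By Bittner's theorem \cite{Bittner}, the group $\mathrm{K}_0(\Var_k)$ is generated by the smooth projective varieties, subject only to $[\emptyset]=0$ and $[\widetilde X]-[E]=[X]-[Z]$. So $\rho$ defines an additive map $\mathrm{K}_0(\Var_k)\to\ZZ[q]$. Since $M(\PP^1\times X)=M(X)\oplus M(X)(1)$, it turns multiplication by $\LL$ into multiplication by $q$. It therefore extends linearly to the tensor product in the statement, with values in $\ZZ[q^{\pm1/2}]$.

Now take $X=C$ in \eqref{pairing}. For $i=1$, the class $\pr_{X*}b$ is a zero-cycle on $C$. It has even degree, so $\rho_1=0$. For $i=0$ it is a multiple of $[C]$, so $\rho_0\le1$, and the choice $a=b=\id$ shows that $\rho_0=1$. Thus $\rho([C])=1$, which is not divisible by $1+q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_failure}]
The two-loop quiver is symmetric, so its representations satisfy the assumptions (1)--(8) of \cite{DM}. For $f=1$, the degree two part of \eqref{defining} reads
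\begin{equation}\label{degree_two}
\LL^{-2}[\Msp_{1,2}\to\Msp_2]=\LL^{1/2}(1+\LL)\,\DTS_2+\sigma^2(\LL^{1/2}\DTS_1).
\end{equation}
The last term is pushed forward from $\Sym^2\Msp_1$, so it vanishes on $\Msp^s_2$.

Let $k=\CC(u,v)$, and let $D$ be the quaternion division algebra over $k$ with generators $i,j$ and relations $i^2=u$, $j^2=v$, $ij=-ji$. Let $C$ be the conic of two-dimensional left ideals $J\subset D$. The residue field of a closed point of $C$ splits $D$, so it has even degree over $k$.

The spaces $D/J$, with the operators $i,j$ and the cyclic vector $1$, form a family of generated framed representations. This gives a morphism $C\to\Msp_{1,2}$. As $\Msp_2$ is affine, the composite $C\to\Msp_2$ factors through a point $z:\Spec k\to\Msp_2$. Over an algebraically closed field $\KK\supset k$ we have $D\otimes_k\KK=\End(S)$ with $S=\KK^2$, and every $D/J$ is isomorphic to the simple representation $S$. So $z$ lands in $\Msp^s_2$, and the $\KK$-points of the fiber $\pi^{-1}(z)$ are the lines in $S$. These correspond bijectively to the ideals $J$, by taking annihilators. Hence $C\to\pi^{-1}(z)$ is bijective on geometric points, and $[\pi^{-1}(z)]=[C]$ in $\mathrm{K}_0(\Var_k)$.

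Base change of \eqref{degree_two} along $z$ now gives $[C]=(1+\LL)\,\LL^{5/2}z^*\DTS_2$. This contradicts Lemma \ref{lem_conic}.
\end{proof}

\end{document}
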